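\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\B{\mathbf{B}}
\def\PP{\mathscr{P}}
\def\TT{\mathscr{T}}
\def\Cyc{\mathrm{Cyc}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Ad{\mathrm{Ad}}
\def\tr{\mathrm{tr}}
\def\grp#1{\langle{#1}\rangle}

\begin{document}
\title{SSGP topologies on linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-abelian completely reducible linear group admits a Hausdorff group topology with the small subgroup generating property (SSGP) of Gould if and only if it is connected in its Markov--Zariski topology, and that the topology can then be chosen metric. The field and the cardinality of the group are arbitrary. Together with the known abelian case, this answers a question of Comfort and Gould for all completely reducible linear groups. In particular, non-abelian free groups of finite rank, $\SL_n(\Z)$, $\mathrm{SO}(3)$ and all infinite simple linear groups admit metric SSGP topologies. We also answer the question for all finitely generated linear groups in positive characteristic, and we show that the resulting criterion fails in characteristic zero. On irreducible lattices of higher rank, we make the small cyclic subgroups generate the group algebraically.
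\end{abstract}

\maketitle

\section{Introduction}

We write $\N=\{0,1,2,\dots\}$ and $\N^+=\{1,2,\dots\}$. All group topologies are Hausdorff. If $A$ is a subset of a group $\Gamma$, then $\grp{A}$ is the subgroup generated by $A$, and
$$
\Cyc(A)=\{x\in\Gamma:\grp{x}\subseteq A\}.
$$

\begin{definition}[Gould \cite{G}]
A topological group $\Gamma$ has the \emph{small subgroup generating property}, or is \emph{SSGP}, if the subgroup $\grp{\Cyc(U)}$ is dense for each neighbourhood $U$ of the identity $e$.
\end{definition}

Since finite-dimensional unitary groups have no small subgroups, an SSGP group is \emph{minimally almost periodic}: all its continuous homomorphisms to compact groups are trivial. Dikranjan and Shakhmatov \cite{DS2} proved that an abelian group admits a minimally almost periodic topology exactly when it is connected in its Markov--Zariski topology. The corresponding problem for SSGP is due to Comfort and Gould.

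\begin{question}[{\cite[Question 5.2]{CG}}]\label{q:CG}
Which groups admit an SSGP group topology?
\end{question}

For abelian groups the answer was found in \cite{DS1,SY1}. It differs from the answer for minimal almost periodicity, as $\Z$ already shows. Much less is known for non-abelian groups. Non-trivial symmetric groups admit no SSGP topology \cite{DS1}. Shakhmatov and Ya\~nez \cite{SY2} constructed such topologies on free groups of infinite rank and asked about finite rank. In the countably generated case, Ya\~nez \cite{Y} later made the topology topologically simple. These constructions consume new free generators at every step. In this paper we treat Question \ref{q:CG} for linear groups, where Diophantine geometry takes the place of the new generators.

\section{Results}

An \emph{equation over} a group $\Gamma$ is an expression $w(x)=e$, where $w(x)$ is a word in $x^{\pm1}$ and elements of $\Gamma$. It \emph{holds on} a set $A$ if $w(a)=e$ for all $a\in A$. The \emph{Markov--Zariski topology} of $\Gamma$ is the coarsest topology in which the solution sets of all equations over $\Gamma$ are closed. These sets are closed in every group topology on $\Gamma$.

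\begin{definition}
We call a group \emph{reductive} if it is isomorphic to a subgroup of some $\GL_d(K)$, with $K$ an algebraically closed field, whose Zariski closure has reductive identity component.
\end{definition}

Completely reducible linear groups are reductive. So are linear groups without non-trivial abelian normal subgroups, as one sees by factoring out the unipotent radical of the Zariski closure. Our main result is the following.

\begin{theorem}\label{thm:red}
For a non-abelian reductive group $\Gamma$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ admits a metric SSGP group topology;
\item[(ii)] $\Gamma$ admits an SSGP group topology;
\item[(iii)] $\Gamma$ admits a minimally almost periodic group topology;
\item[(iv)] $\Gamma$ is connected in its Markov--Zariski topology;
\item[(v)] every equation over $\Gamma$ which holds on a subgroup of finite index holds on $\Gamma$.
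\end{itemize}
\end{theorem}

With \cite{DS1,SY1}, this settles Question \ref{q:CG} for reductive groups. Condition (v) is automatic when the Zariski closure is connected, and also when there are no proper subgroups of finite index.

\begin{corollary}
Every Zariski dense subgroup of a non-commutative connected reductive algebraic group admits a metric SSGP group topology. So does every infinite simple linear group.
\end{corollary}

The corollary covers $\SL_n(R)$ for $n\ge2$ and any infinite integral domain $R$, and all lattices in connected semisimple linear Lie groups without compact factors. It also covers the free groups of finite rank at least two, which answers the SSGP part of the question in \cite{SY2}.

For finitely generated groups in positive characteristic, reductivity is not needed.

\begin{theorem}\label{thm:p}
For a finitely generated linear group $\Gamma$ over a field of positive characteristic, the following are equivalent:
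\begin{itemize}
\item[(i)] $\Gamma$ admits a metric SSGP group topology;
\item[(ii)] $\Gamma$ admits an SSGP group topology;
\item[(iii)] every equation over $\Gamma$ which holds on the commutator subgroup of a subgroup of finite index holds on $\Gamma$.
\end{itemize}
\end{theorem}

In characteristic zero there is a further obstruction.

\begin{theorem}\label{thm:ex}
Some finitely generated subgroup of $\GL_5(\Z)$ has connected and perfect Zariski closure but admits no SSGP group topology.
\end{theorem}

Such a group satisfies both Theorem \ref{thm:red}(v) and Theorem \ref{thm:p}(iii). Thus neither theorem extends to all finitely generated linear groups.

The following stronger property goes back to Dierolf and Warken \cite{DW} and was named in \cite{SY2}.

\begin{definition}
A topological group $\Gamma$ is \emph{ASSGP} if $\grp{\Cyc(U)}=\Gamma$ for each neighbourhood $U$ of $e$.
\end{definition}

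\begin{theorem}\label{thm:A}
Let $\Gamma$ be a Zariski dense subgroup of a non-trivial connected semisimple algebraic group $G$. Then $\Gamma$ admits a metric ASSGP group topology in each of the following cases:
\begin{itemize}
\item[(a)] the characteristic is zero, $\Gamma$ is finitely generated, and all infinite normal subgroups of $\Gamma$ have finite index;
\item[(b)] $G$ is almost simple and $\Gamma$ is uncountable.
\end{itemize}
\end{theorem}

By the theorems of Borel and Margulis \cite{Ma}, case (a) includes the irreducible lattices in connected semisimple linear Lie groups without compact factors and of real rank at least two, for instance $\SL_n(\Z)$ with $n\ge3$. Case (b) includes $\mathrm{SO}(3)$ and $\SL_n(\mathbb{R})$.

The paper is organized as follows. Section \ref{s:eq} contains the algebraic preliminaries. Section \ref{s:nbd} reduces the construction of a topology to avoiding certain product sets. The Diophantine tools are developed in Section \ref{s:exp} and applied in Section \ref{s:ext}. Section \ref{s:gen} supplies generic points for uncountable groups, and the topology is built in Section \ref{s:top}. The four theorems are proved in Sections \ref{s:pf}--\ref{s:ex}, and open questions are collected in Section \ref{s:q}.

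Our neighbourhood systems are adapted from \cite{SY2}, and the general method goes back to Markov \cite{Mk}. The device of writing an element as a product of more factors than one short word can contain also comes from \cite{SY2}. Laurent's theorem was applied to products of semisimple cyclic subgroups by Corvaja, Rapinchuk, Ren and Zannier \cite{CRRZ} in their work on bounded generation, and Lemma \ref{l:hilbert} is in the same spirit.

\section{Equations over linear groups}\label{s:eq}

From here through Section \ref{s:top}, $K$ is an algebraically closed field, $\Gamma$ is a subgroup of $\GL_d(K)$, and $G$ is its Zariski closure, with identity component $G^\circ$. For subsets of algebraic groups, the words closed, dense and connected refer to the Zariski topology. We use the basic theory of algebraic groups \cite{B} freely. Equations over $\Gamma$ may be evaluated at points of $G$.

\begin{fact}[{see \cite[Chapters 4 and 9]{W}}]\label{f:lin}
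(a) In a finitely generated linear group, the orders of the torsion elements are bounded. If all elements are torsion, the group is finite.

(b) A torsion subgroup of $\GL_d(K)$ with no element of order $\operatorname{char}K$ is virtually abelian.
\end{fact}

\begin{lemma}\label{l:sum}
Let $\sigma_1,\dots,\sigma_s$ be algebraic automorphisms of a non-trivial connected semisimple group $P$, and let $\varepsilon_i=\pm1$. If $\prod_i\sigma_i(x)^{\varepsilon_i}=e$ for all $x\in P$, then $\sum_i\varepsilon_i=0$.
\end{lemma}

\begin{proof}
We use \'etale cohomology with coefficients in $\Q_\ell$, where $\ell\ne\operatorname{char}K$. One has $H^1(P)=H^2(P)=0$, and $H^3(P)$ is naturally isomorphic to the space of Weyl-invariant quadratic forms on the cocharacters of a maximal torus \cite[Sommes trig., \S8]{De}. The sum of the squares of the roots therefore gives a non-zero class $c\in H^3(P)$ fixed by all automorphisms. By the K\"unneth formula, the pointwise product of two morphisms into $P$ induces the sum of the corresponding maps on $H^3$. So the constant map $\prod_i\sigma_i^{\varepsilon_i}$ pulls $c$ back to $(\sum_i\varepsilon_i)c$, and this class must vanish.
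\end{proof}

\begin{lemma}\label{l:P}
Suppose that $G^\circ$ is reductive and that $\Gamma$ is non-abelian and satisfies Theorem \ref{thm:red}(v). Then every equation over $\Gamma$ which holds on $P=[G^\circ,G^\circ]$ holds on $\Gamma$.
\end{lemma}

\begin{proof}
By (v), an element of $\Gamma$ commuting with $\Gamma\cap G^\circ$ is central in $\Gamma$. If $G^\circ$ were abelian, two applications of this remark would make $\Gamma$ abelian. Hence $P\ne\{e\}$. Write $G^\circ=PZ$, where $Z$ is the connected centre of $G^\circ$.

Suppose that $w(x)=e$ holds on $P$. Since $w(e)=e$, we can write $w(x)=\prod_i g_ix^{\varepsilon_i}g_i^{-1}$ with $g_i\in\Gamma$. Lemma \ref{l:sum} gives $\sum_i\varepsilon_i=0$. The restriction of $w$ to $Z$ is an endomorphism, and $w(xz)=w(z)$ for $x\in P$, $z\in Z$. Thus $w$ maps $\Gamma\cap G^\circ$ into $\Gamma\cap Z$, which is central in $\Gamma$. By density, $w(Z)=w(G^\circ)$ is central in $G$.

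For $z\in Z$ put $\nu(z)=\prod_{g\in G/G^\circ}gzg^{-1}$. Then
$$
w(z)^{[G:G^\circ]}=\nu(w(z))=\nu(z)^{\sum_i\varepsilon_i}=e.
$$
So the torus $w(Z)$ has finite exponent and is trivial. The equation holds on $G^\circ$, and by (v) it holds on $\Gamma$.
\end{proof}

\begin{definition}
We denote by $Q$ the subgroup of $G$ generated by the identity components of the closures of the groups $\grp{s}$, where $s$ runs over the semisimple elements of $\Gamma$.
\end{definition}

The group $Q$ is closed, connected and normal in $G$, and every semisimple element of $\Gamma$ has a positive power in $Q$. We call semisimple elements $a_1,\dots,a_r$ a \emph{toral system} for an algebraic group if the closure of each $\grp{a_i}$ is a torus and these tori generate the group. For dimension reasons, $\Gamma$ contains a toral system for $Q$. If $a_1,\dots,a_r$ is one, then so is $a_1^N,\dots,a_r^N$ for every $N\in\N^+$.

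\begin{definition}
A closed connected normal subgroup $T$ of $G$ is a \emph{supplement} if:
\begin{itemize}
\item[(S1)] $T$ commutes with $Q$, the group $T\cap Q$ is finite, and $\Gamma\cap T$ is dense in $T$;
\item[(S2)] there are elements $v_1,\dots,v_t\in\Gamma\cap T$ of finite order ($t\in\N$) such that the closures $C_j$ of their conjugacy classes in $T$ contain $e$ and $C_1\cdots C_t$ is dense in $T$;
\item[(S3)] every equation over $\Gamma$ which holds on $[Q,Q]T$ holds on $\Gamma$.
\end{itemize}
\end{definition}

A non-trivial $T$ is needed only for groups like $\SL_n(\overline{\mathbb{F}}_p)$. In characteristic zero the reader may take $T=\{e\}$ and $t=0$ throughout.

\begin{lemma}\label{l:supp}
Under the assumptions of Lemma \ref{l:P}, there is a supplement. If $\operatorname{char}K=0$, then $P\subseteq Q$.
\end{lemma}

\begin{proof}
Note that $\Gamma\cap P$ is dense in $P$, as it contains the commutator subgroup of $\Gamma\cap G^\circ$.

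Suppose that $\operatorname{char}K=0$. Choose a finitely generated subgroup $\Delta$ of $\Gamma\cap P$ whose closure has maximal dimension, and let $P'$ be the identity component of this closure. Adjoining an element of $\Gamma\cap P$ to $\Delta$ does not change $P'$. So $P'$ is normal in $P$, and the image of $\Gamma\cap P$ in $P/P'$ is torsion. As $P$ is connected and perfect, Fact \ref{f:lin}(b) gives $P'=P$. Hence the semisimple elements of $\Delta$ are dense in $P$. Their images in $P/(P\cap Q)$ have finite orders, which are bounded by Fact \ref{f:lin}(a). This connected group thus has finite exponent, so it is trivial. Therefore $P\subseteq[Q,Q]$, and $\{e\}$ is a supplement by Lemma \ref{l:P}.

Now let $\operatorname{char}K=p>0$. Every element of $\Gamma$ has a semisimple positive power, hence a positive power in $Q$. Let $T_0$ be the product of the simple factors of $P$ not contained in $Q$. It commutes with $Q$ and meets $Q$ in a finite group, so $\Gamma\cap T_0$ is torsion. Let $T$ be the identity component of the closure of $\Gamma\cap T_0$. It is normal in $G$ and satisfies (S1).

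Let $T_1$ be the product of the simple factors of $T_0$ not contained in $T$. Then $T_1$ is normal in $G$, the group $\Gamma\cap T_1$ is finite, and $P=[Q,Q]TT_1$. If $w(x)=e$ holds on $[Q,Q]T$, then $w(P)\subseteq T_1$, so $w(\Gamma\cap P)$ is finite. By density and connectedness, $w$ is constant on $P$. Lemma \ref{l:P} now gives (S3).

Unipotent elements have finite order, and the closure of each unipotent conjugacy class of $T$ is irreducible and contains $e$. Choose unipotent $v_1,\dots,v_t\in\Gamma\cap T$ for which the closure $T'$ of $C_1\cdots C_t$ has maximal dimension. Then $T'$ is stable under right multiplication by all $T$-conjugates of unipotent elements of $\Gamma\cap T$. So it is the closed normal subgroup of $T$ which they generate. The image of $\Gamma\cap T$ in $T/T'$ is a dense torsion group without elements of order $p$. Fact \ref{f:lin}(b) gives $T'=T$, which is (S2).
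\end{proof}

\section{Neighbourhood systems and templates}\label{s:nbd}

Suppose that sets $e\in E_1\subseteq E_2\subseteq\cdots$ with union $\Gamma$ are given. We shall choose symmetric sets $S_n\ni e$ one after another. Once $S_1,\dots,S_{n-1}$ are chosen, define for $S\subseteq\Gamma$
$$
V^n_n(S)=S,\qquad V^n_i(S)=S_i\cup\bigcup_{x\in E_i}x\,V^n_{i+1}(S)\,V^n_{i+1}(S)\,x^{-1}\quad(1\le i<n).
$$
A symmetric set $S\ni e$ is \emph{$n$-admissible} if $V^n_{i+1}(S)\cap E_i=\{e\}$ whenever $1\le i<n$.

\begin{lemma}\label{l:top}
(a) If $n=1$, or if $S_{n-1}$ is $(n-1)$-admissible, then $\{e\}$ is $n$-admissible.

(b) If $S_n$ is $n$-admissible for every $n$, then $\Gamma$ has a metric group topology in which each neighbourhood of $e$ contains $S_n$ for all large $n$.
\end{lemma}

\begin{proof}
We have $V^n_i(\{e\})=V^{n-1}_i(S_{n-1})$ for $i<n$. This proves (a), and it shows that $V^n_i(S_n)$ increases with $n$. Put $V_i=\bigcup_{n\ge i}V^n_i(S_n)$. These sets are symmetric, and
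$$
S_i\subseteq V_i,\qquad xV_{i+1}V_{i+1}x^{-1}\subseteq V_i\ \text{ for }x\in E_i,\qquad V_{i+1}\cap E_i=\{e\}.
$$
So they form a decreasing base at $e$ of a Hausdorff group topology, which is metrizable by the Birkhoff--Kakutani theorem.
\end{proof}

When $\Gamma$ is uncountable, the sets $E_n$ cannot all be finite. We make them finite up to field automorphisms instead. Fix a countable algebraically closed subfield $k$ of $K$ and a transcendence basis $\B$ of $K$ over $k$. Let $\Sigma$ be the group of $k$-automorphisms of $K$ which map $\B$ onto itself. A subset of $K^n$, and in particular a set of matrices, is \emph{bounded} if it meets only finitely many $\Sigma$-orbits. If $K=k$, bounded means finite.

\begin{lemma}\label{l:bdd}
A set $A\subseteq K$ is bounded if and only if there is a finite set of polynomials $f\in k[X,Y_1,\dots,Y_m]$ such that each element of $A$ is a root of some non-zero polynomial $f(X,t_1,\dots,t_m)$ with $t_i\in\B$. In this case $A^n$ is bounded for every $n$.
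\end{lemma}

\begin{proof}
For necessity, choose such a polynomial for one element in each of the finitely many orbits, and apply $\Sigma$. Conversely, an $n$-tuple of such roots involves at most $nm$ elements of $\B$. Some permutation of $\B$ moves them into a fixed finite subset of $\B$. This permutation extends to an element of $\Sigma$, which moves the tuple into a fixed finite set.
\end{proof}

Hence $\Gamma$ is an increasing union of countably many bounded sets, and products and inverses of bounded sets of matrices are bounded. We write $\Gamma(k)=\Gamma\cap\GL_d(k)$.

\begin{definition}
(i) A symmetric set $S\ni e$ is \emph{tame} if $S=A\cup\bigcup_{s\in A'}\grp{s}$, where $A$ and $A'$ are bounded subsets of $\Gamma$ and the elements of $A'$ are semisimple.

(ii) A \emph{template} $\pi$ is a finite formal product in which each factor is an element of $\Gamma$, a cyclic group $\grp{b}$ with a specified semisimple generator $b\in\Gamma$, or a blank. The product set obtained by putting $S$ in every blank is denoted by $\pi[S]$.

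(iii) A family $\PP$ of templates is \emph{bounded} if their lengths are bounded and all their elements and generators lie in one bounded set. A set $S$ \emph{avoids} $\PP$ if $e\notin\pi[S]$ for all $\pi\in\PP$.
\end{definition}

By Lemma \ref{l:bdd}, a bounded family meets finitely many $\Sigma$-orbits, and $\Sigma$ fixes $\Gamma(k)$ pointwise. Keeping one member from each orbit, we obtain the following.

\begin{lemma}\label{l:fin}
Every bounded family $\PP$ has a finite subfamily $\PP'$ such that a subset of $\Gamma(k)$ avoids $\PP$ whenever it avoids $\PP'$.
\end{lemma}

\begin{lemma}\label{l:templ}
Suppose that the sets $E_i$ are bounded, that $S_1,\dots,S_{n-1},S$ are tame, and that $S$ is $n$-admissible. Then there is a bounded family $\PP$ of templates, with at most $2^n$ blanks each, such that for every symmetric set $S'\ni e$,
$$
S\cup S'\text{ is $n$-admissible}\iff S'\text{ avoids }\PP.
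$$
In particular, $\{e\}$ avoids $\PP$. The elements and generators occurring in $\PP$ lie in the group generated by $S$ and the sets $E_i$, $S_i$ with $i<n$.
\end{lemma}

\begin{proof}
By reverse induction on $i$, the set $V^n_i(S\cup S')$ is the union of the sets $\pi[S']$, where $\pi$ runs over a bounded family which is independent of $S'$ and whose members have at most $2^{n-i}$ blanks. Take the templates $g^{-1}\pi$, where $g\in E_i\setminus\{e\}$ and $\pi$ belongs to the family for $V^n_{i+1}$.
\end{proof}

We call $\PP$ the family \emph{attached to} $S$.

\section{Exponential equations}\label{s:exp}

We need the Mordell--Lang theorem for tori. In characteristic zero it is due to Laurent \cite{L}. In positive characteristic it is due to Moosa and Scanlon \cite{MS}, and we use the form stated in \cite[Theorem 2.2]{CGSZ}.

\begin{theorem}\label{t:ML}
Let $X$ be a closed subset and $\Lambda$ a finitely generated subgroup of $D=(K^\times)^n$. If $\operatorname{char}K=0$, then $X\cap\Lambda$ is a finite union of cosets of subgroups of $\Lambda$. If $\operatorname{char}K=p>0$, then it is a finite union of sets
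$$
\Bigl\{\prod_{j=1}^r\beta_j^{\,p^{k_jn_j}}:n_1,\dots,n_r\in\N\Bigr\}\cdot\Lambda',
$$
where $\beta_j\in D$, $k_j\in\N$, and $\Lambda'$ is a subgroup of $\Lambda$.
\end{theorem}

By an \emph{$F$-set} in $\Z^s$ we mean a subset of $\Z^s$ of the form
\begin{equation}\label{e:F}
E=\{b_0+q^{n_1}b_1+\dots+q^{n_r}b_r:n_1,\dots,n_r\in\N\}+L,
\end{equation}
where $r\in\N$, $q\ge2$ is an integer, $b_j\in\Q^s$, and $L$ is a subgroup of $\Z^s$. Coordinate projections of $F$-sets are $F$-sets.

\begin{corollary}\label{c:ML}
If $\varphi$ is a homomorphism from $\Z^s$ to a torus $D$ and $X\subseteq D$ is closed, then $\varphi^{-1}(X)$ is a finite union of $F$-sets. In characteristic zero it is a finite union of cosets.
\end{corollary}

\begin{proof}
By adjoining $s$ transcendentals to $K$ and $s$ coordinates to $D$, we may assume that $\varphi$ is injective. As $\Q^s$ is divisible, some homomorphism $\psi:D\to\Q^s$ satisfies $\psi\circ\varphi=\mathrm{id}$. Apply $\psi$ to the sets in Theorem \ref{t:ML}. Splitting the $n_j$ into residue classes makes all non-zero $k_j$ equal.
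\end{proof}

Part (a) of the next lemma is related to the local-global statements of Sun \cite{Su}.

\begin{lemma}\label{l:F}
(a) An $F$-set in $\Z^s$ which does not contain $0$ is disjoint from $N\Z^s$ for some $N\in\N^+$.

(b) Finitely many $F$-sets with the same $q$, whose subgroups $L$ have infinite index, do not cover $\Z^s$.
\end{lemma}

\begin{proof}
(a) After multiplying $E$ by a common denominator, we may assume that the $b_j$ in \eqref{e:F} are integral. We work in $M=\Z^s/L=\Z^u\oplus M'\oplus M''$, where $M'$ is annihilated by a power of $q$ and $M''$ is finite of order prime to $q$. Suppose that for every $\nu$ there are $n_j(\nu)$ with
$$
b_0+\sum_jq^{n_j(\nu)}b_j\in\nu!\,M.
$$
We show that $0\in E$. Pass to a subsequence along which each $n_j(\nu)$ is constant or tends to infinity, and absorb the constant terms into $b_0$. If no terms remain, then $b_0\in\bigcap_\nu\nu!\,M=\{0\}$ and we are done. Otherwise $r\ge1$ terms remain, and $b_0\in\bigcap_aq^aM=M''$.

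Let $\bar b_j$ be the component of $b_j$ in $\Z^u$, and use the maximum norm. Choose $m$ such that
$$
q^m\equiv1\pmod{|M''|}\qquad\text{and}\qquad q^{m-m/r}\sum_{j\ge1}\|\bar b_j\|<q^m-1.
$$
Fix $\nu$ in the subsequence such that $q^m-1$ divides $\nu!$. The $r$ residues $n_j(\nu)$ modulo $m$ leave a cyclic gap of length at least $m/r$. So they have representatives $n_j'$ in an interval $[a,a+m-m/r]$, where the integer $a$ may be taken so large that $q^aM'=0$.

The element $z=b_0+\sum_jq^{n'_j}b_j$ still lies in $(q^m-1)M$, so its component in $M''$ vanishes. Its component in $M'$ vanishes by the choice of $a$. Its component in $\Z^u$ is $q^a\sum_jq^{n_j'-a}\bar b_j$. The last sum is divisible by $q^m-1$ and has norm less than $q^m-1$, so it vanishes too. Thus $z=0$ and $0\in E$.

(b) For each of the sets, choose a non-zero integral linear form which vanishes on $L$ and takes integer values at the $b_j$. On $E$ it takes at most $m^r$ values modulo $N=q^m-1$. Hence $E$ meets $O(m^rN^{s-1})$ of the $N^s$ residue classes modulo $N$. Now let $m$ tend to infinity.
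\end{proof}

The next lemma is the central step. It finds one group element which escapes infinitely many subvarieties at once.

\begin{lemma}\label{l:hilbert}
Let $a_1,\dots,a_r$ be a toral system for a linear algebraic group $H$. Let $\varphi$ be a homomorphism from $\Z^s$ to a torus $D$, and let $Y\subseteq H\times D$ be closed. Then there is $h\in\grp{a_1,\dots,a_r}$ such that, for every $m\in\Z^s$,
$$
(h,\varphi(m))\in Y\quad\text{implies}\quad h[H,H]\times\{\varphi(m)\}\subseteq Y.
$$
\end{lemma}

\begin{proof}
Put $\delta=\dim H+\dim D+1$ and $R=r\delta$. Let $c_1,\dots,c_R$ be the list $a_1,\dots,a_r$ repeated $\delta$ times. For $z\in\Z^R$ put $h(z)=c_1^{z_1}\cdots c_R^{z_R}$. The map $(z,m)\mapsto(c_1^{z_1},\dots,c_R^{z_R},\varphi(m))$ is a homomorphism into a torus. By Corollary \ref{c:ML}, the set
$$
Z=\{(z,m)\in\Z^R\times\Z^s:(h(z),\varphi(m))\in Y\}
$$
is a finite union of $F$-sets, which we may take to have the same $q$. By Lemma \ref{l:F}(b), there is $z\in\Z^R$ outside the projections of all those $F$-sets whose subgroup $L$ projects onto a subgroup of infinite index in $\Z^R$. We show that $h=h(z)$ is as required.

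Suppose that $(z,m)\in Z$. Then $(z,m)+L\subseteq Z$ for a subgroup $L$ whose projection has finite index in $\Z^R$. So there are $N\in\N^+$ and $m_1,\dots,m_R\in\Z^s$ such that
\begin{equation}\label{e:family}
\Bigl(h(z+Ny),\ \varphi\bigl(m+\textstyle\sum_iy_im_i\bigr)\Bigr)\in Y\quad\text{for all }y\in\Z^R.
\end{equation}
Let $H_i$ be the identity component of the closure of the cyclic group generated by $(c_i^N,\varphi(m_i))$. It projects onto the closure of $\grp{c_i}$, since the latter is connected. By \eqref{e:family} and density, $Y$ contains the set
$$
(e,\varphi(m))\cdot(c_1^{z_1},1)H_1\cdots(c_R^{z_R},1)H_R,
$$
which in turn contains $(h,\varphi(m))$. Each $(c_i^{z_i},1)$ lies in $(\{e\}\times D)H_i$, and $\{e\}\times D$ is central. So this set equals $\zeta H_1\cdots H_R$ for some central element $\zeta$.

For $0\le j\le\delta$ let $W_j$ be the closure of $H_1\cdots H_{jr}$. These sets are irreducible and increase with $j$, so $W_j=W_{j+1}$ for some $j<\delta$. Then $W_j$ is stable under right multiplication by the group $A$ generated by $H_{jr+1},\dots,H_{jr+r}$. This group projects onto $H$, so $[A,A]=[H,H]\times\{1\}$. Since $[A,A]$ is normal in $H\times D$, the set $W_\delta$ is also stable under right multiplication by $[A,A]$. As $(h,\varphi(m))\in\zeta W_\delta\subseteq Y$, the lemma follows.
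\end{proof}

\section{Two extension lemmas}\label{s:ext}

In this section, $\PP$ is a bounded family of templates which is avoided by $\{e\}$, and $a_1,\dots,a_r\in\Gamma(k)$ is a toral system for $Q$. All new elements will lie in $\Gamma(k)$, so by Lemma \ref{l:fin} we may assume in the proofs that $\PP$ is finite.

We parametrize the cyclic factors $\grp{b_i}$ of the templates by $b_i^{m_i}$, where $m\in\Z^s$. The entries of $b_i^{m_i}$ are fixed linear combinations of the $m_i$-th powers of the eigenvalues of $b_i$. So an equation in these matrices is a closed condition on $\varphi(m)$, for a suitable homomorphism $\varphi$ from $\Z^s$ to a torus.

\begin{lemma}\label{l:powers}
The set $\bigcup_i\grp{a_i^N}$ avoids $\PP$ for some $N\in\N^+$.
\end{lemma}

\begin{proof}
Take a template in $\PP$, say with $l$ blanks, and fill the blanks with $a_{i_1}^{z_1},\dots,a_{i_l}^{z_l}$. By Corollary \ref{c:ML}, the pairs $(z,m)$ for which the product equals $e$ form a finite union of $F$-sets. So does the projection of this set to $\Z^l$. The projection does not contain $0$, because $\{e\}$ avoids $\PP$. By Lemma \ref{l:F}(a), it misses $N\Z^l$ for some $N$. Take a common multiple of the numbers $N$ over all templates and all choices of $i_1,\dots,i_l$.
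\end{proof}

\begin{lemma}\label{l:approx}
Let $T$ be a supplement. Assume that $\Gamma(k)\cap T$ is dense in $T$ and contains the elements $v_j$ from (S2). For every $\gamma\in\Gamma(k)$ there are $u_1,\dots,u_R\in\Gamma(k)$ of finite order and $h\in\grp{a_1,\dots,a_r}$ such that, with $y=\gamma^{-1}u_1\cdots u_Rh$, the set
$$
\{e,y,y^{-1}\}\cup\grp{u_1}\cup\dots\cup\grp{u_R}
$$
avoids $\PP$.
\end{lemma}

\begin{proof}
Let $l$ bound the number of blanks, and let $o$ be a common multiple of the orders of the $v_j$. Put $X=(C_1\times\dots\times C_t)^{l+1}$. This is an irreducible variety containing $e=(e,\dots,e)$, and its $R=(l+1)t$ coordinates form $l+1$ blocks. Let $X_0$ be the set of points whose coordinates are conjugates of the corresponding $v_j$ by elements of $\Gamma(k)\cap T$. It is dense in $X$.

For $u\in X$ and $x\in Q$ put $y=\gamma^{-1}u_1\cdots u_Rx$. Fill each blank of a template in $\PP$ with $e$, with $y^{\pm1}$, or with some $u_j^i$, where $0<i<o$. In this way we get finitely many maps
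$$
\Phi:X\times Q\times\Z^s\to G.
$$
We must find $u\in X_0$ and $h$ such that $\Phi(u,h,m)\ne e$ for all $\Phi$ and $m$.

\begin{claim}\label{c:u}
There is $u\in X_0$ such that, for all $\Phi$, $x$ and $m$, the equality $\Phi(u,x,m)=e$ implies $\Phi(u',x,m)=e$ for all $u'\in X$.
\end{claim}

\begin{proof}
Write $\Phi(u,x,m)=\Phi(e,x,m)f(u)$, where $f(u)\in T$ is a product of conjugates of the $u_j^{\pm1}$ and $f(e)=e$. The normal subgroup $Q$ centralizes $T$, and it contains $x$ and a positive power of each $b_i$. Hence only finitely many morphisms $f:X\to T$ arise as $\Phi$, $x$ and $m$ vary. For the same reason, the elements $\Phi(e,x,m)^{-1}$ lie in finitely many cosets of $Q$. By (S1), those which belong to $T$ form a finite set $A$. Choose $u\in X_0$ such that $f(u)\notin A$ for each non-constant $f$. If $\Phi(u,x,m)=e$, then $f(u)\in A$, so $f$ is constant.
\end{proof}

Fix this $u$. Apply Lemma \ref{l:hilbert} to $H=Q$ and to the union of the closed sets defined by the equations $\Phi(u,x,m)=e$. Let $h$ be the resulting element.

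Suppose that $\Phi(u,h,m)=e$ for some $\Phi$ and $m$. Since $h[Q,Q]$ is irreducible, one of our maps, say $\Phi'$, equals $e$ on $\{u\}\times h[Q,Q]\times\{m\}$. By Claim \ref{c:u}, it equals $e$ on $X\times h[Q,Q]\times\{m\}$.

The map $\Phi'$ comes from a template $\pi$ with at most $l$ blanks. So some block of coordinates enters $\Phi'$ only through $y$. Set all coordinates outside this block equal to $e$. Then $\Phi'$ becomes $w(y)$, where $w$ is a word over $\Gamma$ with $w(e)\in\pi[\{e\}]$. By (S1) and (S2), the element $y$ still ranges over a dense subset of $\gamma^{-1}h[Q,Q]T$. Thus the equation $w(\gamma^{-1}hx)=e$ holds on $[Q,Q]T$, and by (S3) it holds on $\Gamma$. Taking $x=h^{-1}\gamma$ gives $w(e)=e$. This is impossible, because $\{e\}$ avoids $\PP$.
\end{proof}

\section{Generic points}\label{s:gen}

Let $\lambda$ be an infinite cardinal. We call an irreducible closed set $X\subseteq G$ \emph{$\lambda$-thick} if $\Gamma\cap X$ cannot be covered by $\lambda$ or fewer proper closed subsets of $X$. If such an $X$ is defined over an algebraically closed subfield of cardinality at most $\lambda$, then $\Gamma$ contains a point of $X$ which is generic over that subfield.

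\begin{lemma}\label{l:thick}
There is a largest $\lambda$-thick set $P(\lambda)$ containing $e$. It is a connected normal subgroup of $G$, and $\Gamma\cap P(\lambda)$ has index at most $\lambda$ in $\Gamma$.
\end{lemma}

\begin{proof}
Inverses and $\Gamma$-translates of thick sets are thick. If $X$ and $Y$ are thick, so is the closure of $XY$. Indeed, given proper closed subsets $Z_\alpha$ ($\alpha<\lambda$) of this closure, first choose $x\in\Gamma\cap X$ with $xY\not\subseteq Z_\alpha$ for all $\alpha$, and then choose $y\in\Gamma\cap Y$ with $xy\notin Z_\alpha$ for all $\alpha$. It follows that a thick set containing $e$ and of maximal dimension contains all the others and is a normal subgroup.

Suppose that the index exceeds $\lambda$. Take a minimal closed set $X$ such that $\Gamma\cap X$ meets more than $\lambda$ cosets of $P(\lambda)$. By minimality, $X$ is irreducible and thick. For $x\in\Gamma\cap X$ we get $x^{-1}X\subseteq P(\lambda)$, a contradiction.
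\end{proof}

The group $P(\lambda)$ decreases as $\lambda$ grows, and it is trivial for $\lambda\ge|\Gamma|$. So there are cardinals $\omega=\lambda_0<\dots<\lambda_s$ and groups $P_0\supsetneq\dots\supsetneq P_s=\{e\}$ such that $P_j=P(\lambda_j)$ for all $j$, and $P(\lambda)=P_j$ for $\lambda_j\le\lambda<\lambda_{j+1}$. For $j<s$, let $M_j$ be a set of representatives of $\Gamma\cap P_j$ modulo $\Gamma\cap P_{j+1}$. Then $|M_j|\le\lambda_{j+1}$, and $\bigcup_jM_j$ generates $\Gamma\cap P_0$. If $\Gamma$ is countable, then $s=0$.

\begin{lemma}\label{l:fields}
Assume that the groups $P_j$ are defined over $k$. One can choose the basis $\B$, algebraically closed fields $k\subseteq K_1\subseteq K_2\subseteq\cdots$ with union $K$, and sets $U_{j,n}\subseteq\Gamma\cap P_j\cap\GL_d(K_{n+1})$ of cardinality $\lambda_{j+1}$ ($j<s$, $n\in\N^+$) such that:
\begin{itemize}
\item[(a)] the union of all the $U_{j,n}$ is bounded;
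\item[(b)] for each $n$, the members of $\bigcup_jU_{j,n}$ are algebraically independent generic points of the respective groups $P_j$ over $K_n$.
\end{itemize}
\end{lemma}

\begin{proof}
By transfinite recursion, choose $u_\alpha\in\Gamma\cap P_j$ for $\lambda_j\le\alpha<\lambda_{j+1}$, generic over the algebraic closure of the field generated by $k$ and the earlier points. This is possible because that field has cardinality at most $|\alpha|$ and $P_j=P(|\alpha|)$. For each $j$, divide these points into sets $U_{j,1},U_{j,2},\dots$ of cardinality $\lambda_{j+1}$.

For each $j$, fix matrix entries which form a transcendence basis of the function field $k(P_j)$. The corresponding entries of all the $u_\alpha$ are algebraically independent over $k$. Extend them to a transcendence basis $\B$. Then (a) follows from Lemma \ref{l:bdd}. Remove from $\B$ the chosen entries of the points in the sets $U_{j,n'}$ with $n'\ge n$, and let $K_n$ be the algebraic closure of the field generated over $k$ by the rest of $\B$.
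\end{proof}

\section{Construction of the topology}\label{s:top}

\begin{proposition}\label{p:main}
Suppose that there is a supplement $T$, and that $\Gamma$ is countable or $G^\circ$ is reductive. Then $\Gamma$ admits a metric SSGP group topology $\TT$. Moreover, $\Gamma\cap P_0\subseteq\grp{\Cyc(U)}$ for every $\TT$-neighbourhood $U$ of $e$.
\end{proposition}

\begin{proof}
Choose the countable field $k$ so large that the $P_j$ are defined over it and $\Gamma(k)$ contains:
\begin{itemize}
\item a toral system $a_1,\dots,a_r$ for $Q$;
\item the elements $v_j$ from (S2), and a dense subset of $T$;
\item a representative of each of the countably many cosets of $\Gamma\cap P_0$ in $\Gamma$.
\end{itemize}
Take $\B$, $K_n$ and $U_{j,n}$ from Lemma \ref{l:fields}. Write $\Gamma$ as an increasing union of bounded sets $E_n\subseteq\GL_d(K_n)$ containing $e$. List $\Gamma(k)$ as $\gamma_1,\gamma_2,\dots$, with every element repeated infinitely often.

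We construct tame $n$-admissible sets $S_n\subseteq\GL_d(K_{n+1})$ such that
\begin{equation}\label{e:goal}
\gamma_nS_n\cap\grp{\Cyc(S_n)}\ne\emptyset\qquad\text{and}\qquad M_j\cap E_n\subseteq\grp{\Cyc(S_n)}\ \text{ for }j<s.
\end{equation}
Suppose that $S_1,\dots,S_{n-1}$ have been defined. By Lemma \ref{l:top}(a), the set $\{e\}$ is $n$-admissible. We enlarge it three times, each time using the family attached to the current set by Lemma \ref{l:templ}.

First, add the groups $\grp{a_i^N}$ given by Lemma \ref{l:powers}. Second, apply Lemma \ref{l:approx} to $\gamma_n$ and the toral system $a_1^N,\dots,a_r^N$, and add the set which it provides. The result is a tame $n$-admissible set $S\subseteq\Gamma(k)$. We have $y\in S$ and $\gamma_ny=u_1\cdots u_Rh\in\grp{\Cyc(S)}$, so the first part of \eqref{e:goal} holds. If $\Gamma$ is countable, put $S_n=S$.

Otherwise $G^\circ$ is reductive, and we make a third enlargement. Put $l=2^n$. The family $\PP$ attached to $S$ has all its elements and generators in $\GL_d(K_n)$. To each pair $(j,\gamma)$ with $\gamma\in M_j\cap E_n$ assign $l$ distinct points $g_1,\dots,g_l\in U_{j,n}$, using disjoint sets of points for different pairs. Put
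$$
g_0=\gamma(g_1\cdots g_l)^{-1}.
$$
Let $A$ be the set of all the elements $g_0,\dots,g_l$, for all pairs. It is bounded.

Any $l$ of the elements $g_0,\dots,g_l$ generate the same field over $K_n$ as $g_1,\dots,g_l$ do. By Lemma \ref{l:fields}(b) and a count of transcendence degrees, any $l$ or fewer distinct elements of $A$ therefore form a generic point over $K_n$ of the product of the corresponding groups $P_j$. In particular, the elements of $A$ are semisimple, because the $P_j$ are connected and reductive.

The set $S'=\{e\}\cup\bigcup_{g\in A}\grp{g}$ avoids $\PP$. Indeed, $e\in\pi[S']$ would be an equation with coefficients in $\GL_d(K_n)$ involving at most $l$ elements of $A$. It would hold at a generic point of a product of the groups $P_j$, and hence at $(e,\dots,e)$. This would give $e\in\pi[\{e\}]$, which is false. So $S_n=S\cup S'$ is tame and $n$-admissible. It satisfies \eqref{e:goal}, since $\gamma=g_0g_1\cdots g_l$.

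Let $\TT$ be the topology from Lemma \ref{l:top}(b). Let $U$ be a $\TT$-neighbourhood of $e$, and put $H=\grp{\Cyc(U)}$. By \eqref{e:goal}, the group $H$ contains every $M_j$, so it contains $\Gamma\cap P_0$. Given $\gamma\in\Gamma(k)$ and a neighbourhood $U'$ of $e$, choose $n$ with $\gamma_n=\gamma$ and $S_n\subseteq U\cap U'$. Then $\gamma U'$ meets $H$ by \eqref{e:goal}. Thus the $\TT$-closure of $H$ is a subgroup containing both $\Gamma(k)$ and $\Gamma\cap P_0$, and so it equals $\Gamma$.
\end{proof}

\section{Proofs of Theorems \ref{thm:red} and \ref{thm:p}}\label{s:pf}

In a minimally almost periodic group, every subgroup of finite index is dense. Otherwise the normal core of its closure would give a non-trivial finite discrete quotient. This applies in particular to SSGP groups.

\begin{proof}[Proof of Theorem \ref{thm:red}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. The remark above gives (iii)$\Rightarrow$(v), since solution sets of equations are closed. The implication (v)$\Rightarrow$(i) follows from Lemma \ref{l:supp} and Proposition \ref{p:main}.

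Translations and inversion are homeomorphisms of the Markov--Zariski topology. So the closure of a subgroup of finite index in this topology is a clopen subgroup, which gives (iv)$\Rightarrow$(v). Finally, assume (v). If finitely many solution sets cover $\Gamma$, then one of them contains $\Gamma\cap G^\circ$, because $G^\circ$ is irreducible. By (v), that set is all of $\Gamma$. Hence the Markov--Zariski topology is irreducible, and (iv) holds.
\end{proof}

The following lemma is essentially due to Comfort and Gould \cite{CG}. We include a short proof.

\begin{lemma}\label{l:ab}
A finitely generated, virtually abelian SSGP group $A$ is trivial.
\end{lemma}

\begin{proof}
An abelian subgroup of finite index is dense, so $A$ is abelian. For a neighbourhood $U$ of $0$, let $r(U)$ be the largest rank of a subgroup contained in $U$. Choose $U$ with $r(U)$ minimal, a neighbourhood $V$ with $V+V\subseteq U$, and a subgroup $B\subseteq V$ of rank $r(U)$. Let $B^*$ be the group of all elements having a non-zero multiple in $B$.

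If $C\subseteq V$ is a subgroup, then $B+C\subseteq U$, so $C\subseteq B^*$. Hence $B^*$ is dense. Each closed neighbourhood $W\subseteq V$ of $0$ contains a subgroup $C$ of rank $r(U)$, and $C$ has finite index in $B^*$. The closure of $C$ then has finite index in $A$, so it equals $A$. Thus $W=A$, and $A$ is trivial because it is Hausdorff.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
The implication (i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). Suppose that an equation holds on $[\Gamma_1,\Gamma_1]$, where $\Gamma_1$ has finite index. We may assume that $\Gamma_1$ is normal. Let $N$ be the closure of $[\Gamma_1,\Gamma_1]$ in an SSGP topology. The quotient $\Gamma/N$ is SSGP, finitely generated and virtually abelian. By Lemma \ref{l:ab}, we have $N=\Gamma$, so the equation holds on $\Gamma$.

(iii)$\Rightarrow$(i). Every element of $\Gamma$ has a positive power in $Q$. By Fact \ref{f:lin}(a), the image of $\Gamma$ in $G/Q$ is finite, so $Q=G^\circ$. Thus $[Q,Q]$ contains the commutator subgroup of $\Gamma\cap G^\circ$, and (iii) shows that $\{e\}$ is a supplement. Apply Proposition \ref{p:main}.
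\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{s:A}

In case (b), Lemma \ref{l:thick} gives $P_0\ne\{e\}$, so $P_0=G$. The conclusion follows from Lemma \ref{l:supp} and the last assertion of Proposition \ref{p:main}.

Consider case (a). We may assume that $K=k$ is countable, so that bounded sets are finite. By Lemma \ref{l:supp}, we have $Q=G$. Let $W$ be the Weyl group of $G$.

We use a theorem of Lubotzky and Rosenzweig \cite[Theorem 1.1 and \S2]{LR}. Suppose that $\Gamma\subseteq\GL_d(F)$, where $F$ is a finitely generated field over which $G$ splits. Then the characteristic polynomial of the $n$-th step of a lazy random walk on $\Gamma$ has Galois group $W$ over $F$ with probability tending to $1$. Such a walk equidistributes in every finite quotient. So \emph{every coset of a normal subgroup of finite index contains an element whose characteristic polynomial has Galois group $W$ over $F$}. The argument of the next claim is familiar from the work of Prasad and Rapinchuk \cite{PR}.

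\begin{claim}\label{c:gen}
Assume in addition that $F$ contains the eigenvalues of all torsion elements of $\Gamma$, and let $g\in\Gamma$ have Galois group $W$ over $F$. Then $g$ is semisimple. The group $\Lambda$ generated by its eigenvalues is torsion-free, and $\Lambda\cap F^\times=\{1\}$.
\end{claim}

\begin{proof}
Let $D$ be an $F$-split maximal torus of $G$, and let $\tau\in D$ be conjugate to the semisimple part of $g$. Then $\Lambda$ consists of the values $\chi(\tau)$ of the characters of $D$, and $F(\tau)$ is the splitting field of the characteristic polynomial. The Galois conjugates of $\tau$ lie in $W\tau$, so $W\tau$ is a single Galois orbit of size $|W|$. In particular, no reflection fixes $\tau$. Hence $\tau$ is regular and $g$ is semisimple.

It suffices to show that $\chi(\tau)\notin F$ for each non-trivial character $\chi$. Otherwise $\chi$ is constant on $W\tau$. Choose a root $\alpha$ with $c=\langle\chi,\alpha^\vee\rangle\ne0$. Comparing the values of $\chi$ at $w\tau$ and $s_\alpha w\tau$ gives $\alpha(w\tau)^c=1$ for all $w\in W$. So $g$ has finite order in the simple adjoint quotient of $G$ to which $\alpha$ belongs. The kernel of the map from $\Gamma$ to this quotient has infinite index, so it is finite. Therefore $g$ has finite order and $F(\tau)=F$. This contradicts $|W|>1$.
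\end{proof}

Take finite sets $E_n$, and list $\Gamma$ as $\gamma_1,\gamma_2,\dots$ with infinite repetitions. By Lemma \ref{l:top}, it is enough to find at each stage a tame $n$-admissible set $S_n$ with $\gamma_n\in\grp{\Cyc(S_n)}$.

By Lemma \ref{l:powers}, there is an $n$-admissible set $S=\bigcup_i\grp{a_i}$, where $a_1,\dots,a_r$ is a toral system for $G$. We may assume that $a=a_1$ has infinite order. The normal closure $\Gamma_1$ of $a$ has finite index in $\Gamma$. So it is generated by finitely many conjugates $z_jaz_j^{-1}$, where $1\le j\le J$.

\begin{claim}\label{c:normal}
The set $S$ lies in a tame $n$-admissible set $S'$ with $\Gamma_1\subseteq\grp{\Cyc(S')}$.
\end{claim}

\begin{proof}
Let $\PP$ be the family attached to $S$. It is avoided by $\grp{a}$, because $\grp{a}\subseteq S$. Fill the blanks of its templates, in all possible ways, with expressions $x_jz_ja^{m_i}z_j^{-1}x_j^{-1}$, using a new exponent $m_i$ for each blank. This gives finitely many maps $\Phi(x,m)$, where $x\in G^J$ and $m$ lists all the exponents. None of them equals $e$ at $x=(z_1^{-1},\dots,z_J^{-1})$, for any $m$.

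The copies of the $a_i$ in the $J$ factors form a toral system for the perfect group $G^J$. By Lemma \ref{l:hilbert} and the irreducibility of $G^J$, there are $h_1,\dots,h_J\in\grp{a_1,\dots,a_r}$ such that $\Phi(h,m)\ne e$ for all $\Phi$ and $m$. So
$$
S'=S\cup\bigcup_j\grp{h_jz_jaz_j^{-1}h_j^{-1}}
$$
is $n$-admissible. The group $\grp{\Cyc(S')}$ contains each $h_j$, and hence each $z_jaz_j^{-1}$.
\end{proof}

Now let $\PP$ be the family attached to $S'$. Choose $F$ as in Claim \ref{c:gen}, containing also the eigenvalues of the generators of all cyclic factors in $\PP$. This is possible by Fact \ref{f:lin}(a). Choose $g\in\gamma_n\Gamma_1$ with Galois group $W$ over $F$.

\begin{claim}\label{c:large}
The group $\grp{g^N}$ avoids $\PP$ for all sufficiently large $N$.
\end{claim}

\begin{proof}
Fill the blanks of a template with $g^{z_1},\dots,g^{z_l}$. Let $\varphi(z,m)$ list the eigenvalues of the matrices $g^{z_i}$ and $b_j^{m_j}$. By Corollary \ref{c:ML}, the pairs $(z,m)$ for which the product equals $e$ form a finite union of cosets $(z^0,m^0)+L$. We may enlarge each $L$ to the preimage of the closure of $\varphi(L)$.

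Then $L$ is defined by equations $\xi(z)\eta(m)=1$, where $\xi$ and $\eta$ are homomorphisms into $\Lambda$ and $F^\times$, respectively. By Claim \ref{c:gen}, we have $L=L'\times L''$ with $\Z^l/L'$ torsion-free. Also $z^0\notin L'$, since $\{e\}$ avoids $\PP$. Therefore $z^0+L'$ meets $N\Z^l$ for only finitely many $N$.
\end{proof}

Choose a large $N$ congruent to $1$ modulo $[\Gamma:\Gamma_1]$, and put $S_n=S'\cup\grp{g^N}$. This set is tame and $n$-admissible. Since $g^N\in\gamma_n\Gamma_1$, Claim \ref{c:normal} gives $\gamma_n\in\grp{\Cyc(S_n)}$. This completes the proof of Theorem \ref{thm:A}.

\section{Proof of Theorem \ref{thm:ex}}\label{s:ex}

We construct a group in which small cyclic subgroups force the existence of small subgroups in a central copy of $\Z$. The quantity in \eqref{e:margulis} below is a form of the Margulis invariant, whose interpretation as a derivative is due to Goldman and Margulis \cite{GM}.

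Let $F$ be the free group on $a,b$. Define $\rho_t:F\to\SL_2(\Z[t])$ by
$$
\rho_t(a)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad\rho_t(b)=\begin{pmatrix}1&0\\t&1\end{pmatrix},
$$
and put $\theta_x(t)=\tr\,\rho_t(x)$. For complex $t$ with $|t|\ge2$, the map $\rho_t$ is injective by the usual ping-pong argument \cite{Br}. Fix a non-abelian two-generator subgroup $\Delta$ of $[F,F]$.

\begin{claim}\label{c:GL}
If $x\in\Delta\setminus\{e\}$, then $\theta_x(2)\theta_x'(2)\ne0$.
\end{claim}

\begin{proof}
The element $x$ is conjugate to a word $a^{m_1}b^{n_1}\cdots a^{m_r}b^{n_r}$ with $r\ge1$ and non-zero exponents. So $\theta_x$ has degree $2r$. A matrix in $\SL_2(\C)$ with trace zero has order $4$, so all roots of $\theta_x$ lie in the disc $|t|<2$. By the Gauss--Lucas theorem, so do all roots of $\theta_x'$.
\end{proof}

Let $\rho=\rho_2$, and let $\rho'$ be the derivative of $\rho_t$ at $t=2$. Let $L$ be the group of integral $2\times2$ matrices of trace zero, and let $\Ad_x$ be conjugation by $\rho(x)$ on $L$. The map $c(x)=\rho'(x)\rho(x)^{-1}\in L$ satisfies $c(xy)=c(x)+\Ad_xc(y)$. Hence
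$$
x\cdot(v,n)=\bigl(\Ad_xv,\ n+\tr(c(x)\Ad_xv)\bigr)
$$
defines an action of $\Delta$ on $V=L\oplus\Z\cong\Z^4$. The action is faithful. Let $\Gamma=V\rtimes\Delta$, viewed as a subgroup of $\GL_5(\Z)$ through its affine action on $V$. We identify $\Z$ with $\{0\}\oplus\Z$.

The matrix $Y(x)=\theta_x(2)(\rho(x)-\rho(x)^{-1})\in L$ is fixed by $\Ad_x$. We have $\tr(c(x)\rho(x))=\theta_x'(2)$ and $\rho(x)^{-1}=\theta_x(2)I-\rho(x)$. It follows that
\begin{equation}\label{e:margulis}
\tr(c(x)Y(x))=2\theta_x(2)\theta_x'(2).
\end{equation}

\begin{claim}
The Zariski closure of $\Gamma$ is connected and perfect.
\end{claim}

\begin{proof}
The closure is $V_\C\rtimes H$, where $H$ is the closure of $\Delta$ in $\GL(V_\C)$. Since $\Delta$ is not virtually solvable, $H$ maps onto the adjoint group of $\SL_2(\C)$. The kernel is an invariant subspace of the irreducible module $\mathrm{Hom}(L_\C,\C)$. So $H$ is connected and perfect. The subspace $[H,V_\C]$ projects onto $L_\C$, and it contains $\{0\}\oplus\C$ by \eqref{e:margulis} and Claim \ref{c:GL}. Thus $[H,V_\C]=V_\C$.
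\end{proof}

The entries of $Y(x)$ are quadratic forms in the entries of $\rho(x)$. So they are rational linear combinations of $1$ and the entries of $\Ad_x$. The maps $\Ad_x$ with $x\in\Delta$ span $\mathrm{End}(L_\Q)$, and every linear map $\mathrm{End}(L_\Q)\to L_\Q$ has the form $A\mapsto\sum_iA_iAv_i$. Hence there are $N\in\N^+$, $v_0,\dots,v_s\in L$ and $x_1,\dots,x_s\in\Delta$ such that
$$
NY(x)=v_0+\sum_{i=1}^s\Ad_{x_i}\Ad_xv_i\qquad\text{for all }x\in\Delta.
$$

Suppose that $\Gamma$ carries an SSGP topology. For the rest of the proof, topological terms refer to this topology. The group $\Gamma$ acts continuously on $V$ by conjugation. So the maps
$$
f(g)=(v_0,0)+\sum_{i=1}^sx_ig\cdot(v_i,0),\qquad\beta(g',g)=g'\cdot f(g)-f(g)
$$
are continuous, and $\beta(e,e)=0$. If $x$ is the image of $g$ in $\Delta$, then the first coordinate of $f(g)$ is $NY(x)$. By \eqref{e:margulis},
\begin{equation}\label{e:beta}
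\beta(g^m,g)=2mN\theta_x(2)\theta_x'(2)\in\Z\qquad\text{for all }m\in\Z.
\end{equation}

The proper subgroup $V$ is its own centralizer, so it is closed. By the SSGP property, every neighbourhood of $e$ contains a group $\grp{g}$ with $g\notin V$. By \eqref{e:beta}, Claim \ref{c:GL} and the continuity of $\beta$, every neighbourhood of $0$ in $\Z$ therefore contains a non-zero subgroup.

Fix $g_0\in\Gamma\setminus V$. Choose a closed neighbourhood of $0$ in $\Z$ which omits the non-zero integer $\beta(g_0,g_0)$. It contains a non-zero closed subgroup $n\Z$, which has finite index in $\Z$ and so is open in $\Z$. Thus
$$
g\mapsto\beta(g,g)\bmod n
$$
is a continuous map from $\Gamma$ to the discrete group $\Z/n\Z$, and it does not vanish at $g_0$. By \eqref{e:beta}, it vanishes at every $g$ whose image $x$ satisfies $\rho_t(x)\equiv I$ modulo the ideal $(n,(t-2)^2)$ of $\Z[t]$. These elements form a subgroup of finite index, which is dense. This contradiction proves Theorem \ref{thm:ex}.

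\section{Questions}\label{s:q}

For finitely generated linear groups, Theorems \ref{thm:red} and \ref{thm:p} leave open only the non-reductive case in characteristic zero. There Proposition \ref{p:main} gives a sufficient condition, and Theorem \ref{thm:ex} gives an obstruction which equations on commutator subgroups do not detect.

\begin{question}
Which finitely generated non-reductive linear groups in characteristic zero admit an SSGP group topology?
\end{question}

In Theorem \ref{thm:A}(a) the small cyclic subgroups are generated by conjugates of high powers. This is why an assumption on normal subgroups was needed.

\begin{question}
Does every Zariski dense subgroup of a connected semisimple algebraic group admit an ASSGP group topology?
\end{question}

\end{document}
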